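# Wasserstein convergence of Čech persistence diagrams by counting empty balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnal, Cohen-Steiner and Divol proved that the Čech persistence diagram of a random sample of a generic $m$-dimensional submanifold converges to the diagram of the submanifold for the distance $\mathrm{OT}_p$ precisely when $p>m$. They also found the asymptotics of its total persistence. We give a short proof of their theorem. Every point of the diagram is charged to a simplex whose smallest enclosing ball has no sample point in its interior, and we bound the mass of such a ball from below. One first moment computation then controls both the microscopic and the macroscopic points of the diagram.

## 1 Introduction

The *Čech persistence diagram* (PD) $\mathrm{dgm}_i(A)$ of a compact set $A\subset\mathbb R^d$ is one of the basic descriptors of Topological Data Analysis. It records the scales at which homology classes of degree $i$ are born and die in the offsets $A^t=\{d_A\le t\}$, where $d_A$ is the distance to $A$. It is a multiset in $\Omega=\{(u_1,u_2)\in\mathbb R^2:u_1<u_2\}$. Coefficients lie in a fixed field, and the point $(0,\infty)$ of degree $0$ is omitted. We write $\mathrm{pers}(u)=(u_2-u_1)/2$, and $\mathrm{Pers}_\alpha(a)=\sum_{u\in a}\mathrm{pers}(u)^\alpha$ for the *total persistence* of a PD $a$.

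A *matching* between two PDs pairs some points of the first with points of the second. A pair $(u,v)$ costs $\|u-v\|_\infty$, and an unpaired point $u$ costs $\mathrm{pers}(u)$. The distance $\mathrm{OT}_p$ is the infimum, over all matchings, of the $\ell^p$ norm of the costs. The Bottleneck Stability Theorem [8, 9] says that compact sets satisfy

$$\mathrm{OT}_\infty(\mathrm{dgm}_i(A),\mathrm{dgm}_i(A'))\le d_H(A,A'),\tag{1}$$

where $d_H$ is the Hausdorff distance. Most feature maps used in applications are continuous only for the finer distances with $p<\infty$. For these, (1) is not enough, since a sample creates many points near the diagonal.

Arnal, Cohen-Steiner and Divol [1] determined the effect of these points for an i.i.d. sample $A_n$ of a generic $m$-dimensional submanifold $M$. Their answer involves a flat model. If $U_n$ consists of the first $n$ terms of an i.i.d. uniform sequence in $[0,1]^m$, then almost surely

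$$\frac1n\sum_{u\in\mathrm{dgm}_i(U_n)}\delta_{n^{1/m}u}\longrightarrow\mu_{\infty,i,m}\quad\text{vaguely on }\Omega,\tag{2}$$

where $\mu_{\infty,i,m}$ is a deterministic Radon measure (see [15] for Poisson samples and [12, Section 4] for this form). The main theorem of [1] expresses the asymptotics of $\mathrm{OT}_p(\mathrm{dgm}_i(A_n),\mathrm{dgm}_i(M))$ and of $\mathrm{Pers}_\alpha(\mathrm{dgm}_i(A_n))$ in terms of this measure.

**Contributions.** We give a short proof of that theorem, in four steps.

- **Lemma 2.1:** Points of a PD are counted by simplices whose smallest enclosing ball is empty. No general position is required.
- **Lemmas 2.2, 2.3 and 3.1:** Such a ball has a *depth* $\eta$, and it covers a part of $M$ of volume at least of order $\eta^m$. Either its radius is $O(\eta)$, or the simplex lies within $O(\eta)$ of a fixed finite set.
- **Proposition 4.1:** The depth depends only on the simplex, and not on the rest of the sample. The expected numbers of small and of large points can therefore be bounded by the same integral.
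- **Theorem 4.4:** We recover the whole theorem of [1, Section 4.3], together with the exact order $n^{1-p/m}$ of $\mathrm{OT}_p^p$ for $i<m$.

The proof in [1] goes through a quadratic improvement of (1), Morse theory for $d_M$, a perturbation to general position, a stabilization argument with cones, and a localized version of the stability theorem for critical points of [2]. We need none of these results, and we do not reprove them. We rely on (1), the nerve theorem, standard facts about submanifolds, and the limit (2), which is needed to state the theorem.

**Related work.** Bounds on total persistence in terms of the ambient dimension go back to [10], and laws of large numbers on the cube are proved in [12]. Lemma 2.1 is a form of the Morse theory of Bauer and Edelsbrunner [3] that tolerates degenerate configurations. Counting small critical simplices by a first moment is a standard method [5, 6], which was applied to PDs in [18, 19].

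Lemma 3.1 is a counterpart, for a single ball, of [2, Theorem 1.6]. Like that theorem, it passes through almost critical points, following [7]. The observation that only the sample near finitely many points of $M$ affects the large features is from [1]. What we add is the formulation in terms of depth, which reduces this observation to an integral.

To identify constants, [1] uses a version of (2) on manifolds that is indicated in a remark of Goel, Trinh and Tsunoda [14]. For completeness, we deduce it from (2) in the Appendix. Transfers by almost isometric charts of this kind appear in [14, 16].

**Outline.** Section 2 relates PDs to empty balls. Section 3 treats generic submanifolds and their deterministic samples, and Section 4 treats random samples.

**Notation.** The degree $i\ge0$ is fixed and $k=i+2$. Positive constants $c,C$ may change from line to line. They depend only on $M$, $i$, the density, and the exponents or test function under consideration. The open ball is $B(x,t)$, and $\mu(\phi)=\int\phi\,d\mu$. We write $Y_n=O_{L^1}(b_n)$ if $\mathbb E|Y_n|=O(b_n)$, and similarly for $o_{L^1}$.

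## 2 Čech persistence diagrams and empty balls

A nonempty finite set $\sigma\subset\mathbb R^d$ has a unique smallest enclosing closed ball $B_\sigma$, with center $z_\sigma$ and radius $r_\sigma$. Among the balls containing $\sigma$, it is the only one whose center is a convex combination $\sum_j\lambda_jx_j$ of points $x_j\in\sigma$ lying on its boundary. With these weights,

$$\sum_j\lambda_j\|y-x_j\|^2=\|y-z_\sigma\|^2+r_\sigma^2\qquad\text{for all }y\in\mathbb R^d.\tag{3}$$

For a finite set $A$, the nerve theorem [4] identifies $\mathrm{dgm}_i(A)$ with the PD of the Čech complexes $K_t=\{\sigma\subset A:r_\sigma\le t\}$. We call $\sigma\subset A$ *vacant* if no point of $A$ lies in the interior of $B_\sigma$.

**Lemma 2.1.** *Let $A$ be finite and $t>0$. The number of points $u\in\mathrm{dgm}_i(A)$ with $u_2=t$ is at most the number of vacant sets $\sigma\subset A$ with $k$ elements and $r_\sigma=t$.*

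*Proof.* Let $K_{<t}=\{\sigma:r_\sigma<t\}$. The first number is the dimension of the kernel of $H_i(K_{<t})\to H_i(K_t)$, so it is at most $\dim H_{i+1}(K_t,K_{<t})$.

The relative chain complex is spanned by the simplices of radius $t$. By uniqueness, a face with the same radius has the same ball. The complex thus splits into one summand for each ball $B$ that occurs. This summand is the chain complex of the pair $(\Delta,\Delta\cap K_{<t})$, where $\Delta$ is the full simplex on $A\cap B$.

Suppose that $y\in A$ is interior to $B$. Whether a subset of $A\cap B$ has $B$ as its smallest ball depends only on its points on $\partial B$. So $\Delta$ and $\Delta\cap K_{<t}$ are both cones with apex $y$, and the summand is acyclic. The other summands are spanned by vacant simplices. ∎

From now on, $M\subset\mathbb R^d$ is a compact $C^2$ submanifold without boundary, of dimension $m\ge1$ and diameter $D$. Let $\pi_M(w)$ be the set of points of $M$ nearest to $w$. The *reach* $\tau>0$ is the largest number such that $\pi_M(w)$ is a singleton whenever $d_M(w)<\tau$. We use three standard facts (see [13] for the first two).

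- **(R1)** For $x,y\in M$, the distance from $y-x$ to $T_xM$ is at most $\|y-x\|^2/(2\tau)$.
- **(R2)** For $t<\tau$, the offset $M^t$ deformation retracts onto $M$. Hence every $v\in\mathrm{dgm}_i(M)$ has $v_2\ge\tau$.
- **(R3)** For $x\in M$ and $0<t\le D$, we have $ct^m\le\mathrm{Vol}(M\cap B(x,t))\le Ct^m$.

The *depth* of a finite set $\sigma\subset M$ is

$$\eta_\sigma=\big(r_\sigma^2-d_M(z_\sigma)^2\big)^{1/2}\in[0,D].$$

The next lemma shows that deep balls are hard to keep empty. Its computation is the one used in [1, Section 2] to compare distance functions.

**Lemma 2.2.** *For every finite $\sigma\subset M$, there is $x\in M$ such that $M\cap B(x,c\eta_\sigma)$ lies in the interior of $B_\sigma$.*

*Proof.* Take $x\in\pi_M(z_\sigma)$. Then $z_\sigma-x$ is normal to $M$ at $x$ and has length at most $D$. By (R1), every $y\in M$ satisfies

$$\|y-z_\sigma\|^2\le d_M(z_\sigma)^2+(1+D/\tau)\|y-x\|^2.$$

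So $c=(1+D/\tau)^{-1/2}$ works. ∎

It remains to locate the shallow balls. For $w\notin M$, the *generalized gradient* is $\nabla d_M(w)=(w-q)/d_M(w)$, where $q$ is the center of the smallest ball enclosing $\pi_M(w)$. Since $\pi_M(w)$ lies on a sphere around $w$, the point $q$ is also the point of $\mathrm{conv}\,\pi_M(w)$ closest to $w$.

**Lemma 2.3.** *Let $\sigma\subset M$ be finite, with $r_\sigma>3\eta_\sigma$. Then $r_\sigma>\tau/2$, and there is a point $w\notin M$ with*

$$\|w-z_\sigma\|\le\eta_\sigma\qquad\text{and}\qquad\|\nabla d_M(w)\|\le2\eta_\sigma/\tau.$$

*Proof.* We drop the subscript $\sigma$. By (3), $d_M(y)^2\le r^2+\|y-z\|^2$ for all $y$. The function

$$G(y)=d_M(y)^2-2\|y-z\|^2$$

is therefore at most $r^2-\|y-z\|^2$, and it attains its maximum at some point $w$. As $G(w)\ge G(z)=r^2-\eta^2$, we get

$$\|w-z\|\le\eta\qquad\text{and}\qquad r^2-\eta^2\le d_M(w)^2\le r^2+\eta^2.$$

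Now $G$ is the minimum over $x\in M$ of the functions $y\mapsto\|y-x\|^2-2\|y-z\|^2$. Those attaining the minimum at $w$ are given by $x\in\pi_M(w)$, and their gradients at $w$ are $2(2z-w-x)$. It follows that $2z-w\in\mathrm{conv}\,\pi_M(w)$, since otherwise $G$ would increase along a separating direction. So $w$ is within $2\|w-z\|\le2\eta$ of $\mathrm{conv}\,\pi_M(w)$.

On the other hand, $r>3\eta$ gives $d_M(w)>2\eta$. Hence $\pi_M(w)$ is not a singleton, and $d_M(w)\ge\tau$. This yields both $\|\nabla d_M(w)\|\le2\eta/\tau$ and $2r^2\ge\tau^2$. ∎

## 3 Empty balls on generic submanifolds

Let $\mathrm{Crit}(M)$ be the set of zeros of $\nabla d_M$ in $\mathbb R^d\setminus M$. In [1], $M$ is called *generic* if it satisfies five conditions, which hold for an open dense set of $C^2$ embeddings [2]. We only use the following three.

- **(G1)** The set $\mathrm{Crit}(M)$ is finite.
- **(G2)** For $z_0\in\mathrm{Crit}(M)$ and $x_0\in\pi_M(z_0)$, there is $c>0$ such that $\|x-z_0\|^2\ge\|x_0-z_0\|^2+c\|x-x_0\|^2$ for all $x\in M$ near $x_0$.
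- **(G3)** There are $C,\mu_0>0$ such that every $w\notin M$ with $\|\nabla d_M(w)\|<\mu_0$ is within $C\|\nabla d_M(w)\|$ of $\mathrm{Crit}(M)$.

By (G2), each compact set $\pi_M(z_0)$ is discrete, hence finite. Fix a nonempty finite set $\Pi\subset M$ containing all of them. Compactness also makes (G2) global: for some $c>0$,

$$\|x-z_0\|^2\ge d_M(z_0)^2+c\,d_{\pi_M(z_0)}(x)^2\qquad\text{for all }x\in M,\ z_0\in\mathrm{Crit}(M).\tag{4}$$

**Lemma 3.1.** *Let $M$ be generic, and let $\sigma\subset M$ be finite with $r_\sigma\ge\tau/2$. Then $d_\Pi(x)\le C\eta_\sigma$ for all $x\in\sigma$.*

*Proof.* We drop the subscript again. As $d_\Pi\le D$ on $M$, we may assume that $\eta<\min(\tau/6,\mu_0\tau/2)$. Lemma 2.3 and (G3) then give $z_0\in\mathrm{Crit}(M)$ with $\|z-z_0\|\le C\eta$.

Let $x\in\sigma$, and let $x_0$ be a point of $\pi_M(z_0)$ nearest to $x$. We have $\|x-z\|\le r$ and $\|x_0-z\|\ge d_M(z)$. So (4) gives

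$$\begin{aligned}c\|x-x_0\|^2&\le\|x-z_0\|^2-\|x_0-z_0\|^2\\&=\|x-z\|^2-\|x_0-z\|^2+2\langle x-x_0,z-z_0\rangle\\&\le\eta^2+C\eta\|x-x_0\|.\end{aligned}$$

Hence $\|x-x_0\|\le C\eta$. ∎

As a first application, we recover the bounds of [1, Section 3] for well-spaced samples. We will only need the finiteness of $\mathrm{dgm}_i(M)$ later on.

**Proposition 3.2.** *Let $M$ be generic. Then $\mathrm{dgm}_i(M)$ is finite. Moreover, let $A\subset M$ satisfy $d_H(A,M)\le\varepsilon\le D$, and let its points be at mutual distances at least $\varepsilon/b$. With constants that may depend on $b$, for $p\ge1$ and $\alpha\ge0$,*

$$\mathrm{OT}_p^p(\mathrm{dgm}_i(A),\mathrm{dgm}_i(M))\le C\varepsilon^{p-m},\qquad\mathrm{Pers}_\alpha(\mathrm{dgm}_i(A))\le C(D^\alpha+\varepsilon^{\alpha-m}).$$

*Proof.* By Lemma 2.2, a vacant set $\sigma\subset A$ has depth $O(\varepsilon)$. If $r_\sigma<\tau/2$, then $r_\sigma=O(\varepsilon)$ by Lemma 2.3. Otherwise, $\sigma$ lies within $O(\varepsilon)$ of $\Pi$ by Lemma 3.1. By (R3), $A$ has $O(\varepsilon^{-m})$ points, and a ball of radius $O(\varepsilon)$ contains $O(1)$ of them. Lemma 2.1 then shows that $\mathrm{dgm}_i(A)$ has $O(\varepsilon^{-m})$ points, of which at most $C$ have $u_2\ge\tau/2$.

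Take any $N$ points of $\mathrm{dgm}_i(M)$, and let $A$ be a maximal $\varepsilon$-separated subset of $M$. For small $\varepsilon$, (1) and (R2) pair these points with distinct points of $\mathrm{dgm}_i(A)$ having $u_2\ge\tau/2$. So $N\le C$, and $\mathrm{dgm}_i(M)$ is finite.

For a general $A$ as in the statement, an optimal bottleneck matching has $O(\varepsilon^{-m})$ costs, each at most $\varepsilon$, and it has $O(1)$ pairs. Both bounds follow. ∎

## 4 Random samples

Let $A_n=\{X_1,\dots,X_n\}$ be an i.i.d. sample from a law $P$ on $M$, whose density satisfies $0<f_{\min}\le f\le f_{\max}<\infty$. We split $a_n=\mathrm{dgm}_i(A_n)$ into its *small points* $a_n^-$, those with $u_2<\tau/2$, and its *large points* $a_n^+$, those with $u_2\ge\tau/2$.

### 4.1 Counting small and large points

**Proposition 4.1.** *There are $c_0,C>0$ such that, for $n\ge2k$,*

$$\mathbb E\sum_{u\in a_n^-}\exp(c_0nu_2^m)\le Cn.$$

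*If $M$ is generic, then also $\mathbb E[\#a_n^+]\le C$.*

*Proof.* Let $\sigma=\{X_1,\dots,X_k\}$. By Lemma 2.2 and (R3), the conditional probability given $\sigma$ that $\sigma$ is vacant is at most $(1-c\eta_\sigma^m)^{n-k}\le\exp(-c_1n\eta_\sigma^m)$. Lemma 2.1 thus gives, for every measurable $h\ge0$,

$$\mathbb E\sum_{u\in a_n}h(u_2)\le n^k\,\mathbb E\big[h(r_\sigma)\exp(-c_1n\eta_\sigma^m)\big].\tag{5}$$

Note also that if a random variable $\rho\ge0$ satisfies $\mathbb P(\rho\le t)\le Ct^{mq}$ for all $t>0$, then

$$\mathbb E\exp(-cn\rho^m)=\int_0^\infty e^{-s}\,\mathbb P(cn\rho^m\le s)\,ds=O(n^{-q}).\tag{6}$$

For the small points, take $c_0=3^{-m}c_1/2$ and $h(t)=\exp(c_0nt^m)\mathbf 1\{t<\tau/2\}$. By Lemma 2.3, $r_\sigma<\tau/2$ implies $\eta_\sigma\ge r_\sigma/3$. So (5) is at most $n^k\,\mathbb E\exp(-c_0nr_\sigma^m)$. The event $r_\sigma\le t$ forces $X_2,\dots,X_k$ to be within $2t$ of $X_1$. Hence (6) applies to $\rho=r_\sigma$ with $q=k-1$.

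For the large points, take $h(t)=\mathbf 1\{t\ge\tau/2\}$ and $\rho=\max_{j\le k}d_\Pi(X_j)$. By Lemma 3.1, (5) is at most $n^k\,\mathbb E\exp(-cn\rho^m)$. The event $\rho\le t$ now confines all $k$ points to finitely many fixed balls of radius $t$. Hence (6) applies with $q=k$. ∎

### 4.2 Total persistence of the small points

Genericity plays no role in this subsection. Define measures $\mu_n$ and $\mu_f$ on $\Omega$ by

$$\mu_n=\frac1n\sum_{u\in a_n^-}\delta_{n^{1/m}u},\qquad\mu_f(\phi)=\int_M\int_\Omega f(x)\,\phi(f(x)^{-1/m}u)\,d\mu_{\infty,i,m}(u)\,dx.$$

Both are carried by $\{u_1\ge0\}$. For $\alpha>0$, let

$$\kappa_\alpha=\mu_f(\mathrm{pers}^\alpha)=\mathrm{Pers}_\alpha(\mu_{\infty,i,m})\int_Mf(x)^{1-\alpha/m}\,dx,$$

where $\mathrm{Pers}_\alpha(\mu)$ stands for $\mu(\mathrm{pers}^\alpha)$. The following statement is essentially the input that [1] takes from [14, 15]. It is proved in the Appendix.

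**Proposition 4.2.** *If $\phi$ is Lipschitz with compact support in $\Omega$, then $\mu_n(\phi)\to\mu_f(\phi)$ in $L^1$. Moreover, $\mu_{\infty,i,m}\ne0$ if $i<m$.*

Proposition 4.1 lets us remove the restriction on the support.

**Proposition 4.3.** *For all $\alpha>0$, the constant $\kappa_\alpha$ is finite, and*

$$\mathrm{Pers}_\alpha(a_n^-)=\kappa_\alpha n^{1-\alpha/m}+o_{L^1}(n^{1-\alpha/m}).$$

*Proof.* Let $W(u)=\exp(c_0u_2^m)$, so that $\mathbb E\mu_n(W)\le C$. Let $\chi_T:\Omega\to[0,1]$ be Lipschitz with compact support, and equal to $1$ on $\{\|u\|_\infty\le T,\ \mathrm{pers}(u)\ge1/T\}$. Proposition 4.2 gives $\mu_f(W\chi_T)\le C$ for all $T$, and hence $\mu_f(W)\le C$. In particular, $\kappa_\alpha<\infty$.

On $\{u_1\ge0\}$ we have $(1-\chi_T)\,\mathrm{pers}^\alpha\le\delta_TW$, where $\delta_T\to0$ as $T\to\infty$. Applying Proposition 4.2 to $\chi_T\,\mathrm{pers}^\alpha$, we obtain

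$$\limsup_n\mathbb E|\mu_n(\mathrm{pers}^\alpha)-\kappa_\alpha|\le2C\delta_T.$$

Let $T\to\infty$, and note that $\mathrm{Pers}_\alpha(a_n^-)=n^{1-\alpha/m}\mu_n(\mathrm{pers}^\alpha)$. ∎

### 4.3 Wasserstein convergence

We can now prove the theorem of Arnal, Cohen-Steiner and Divol.

**Theorem 4.4.** *Let $M$ be generic, and let $f$ be bounded away from $0$ and $\infty$. For all $i\ge0$, $p\ge1$ and $\alpha>0$,*

$$\mathrm{OT}_p^p(\mathrm{dgm}_i(A_n),\mathrm{dgm}_i(M))=\kappa_pn^{1-p/m}+o_{L^1}(n^{1-p/m}),\tag{7}$$

$$\mathrm{Pers}_\alpha(\mathrm{dgm}_i(A_n))=\mathrm{Pers}_\alpha(\mathrm{dgm}_i(M))+\kappa_\alpha n^{1-\alpha/m}+o_{L^1}(n^{1-\alpha/m})+O_{L^1}\Big(\Big(\frac{\log n}n\Big)^{1/m}\Big).\tag{8}$$

*In particular, $\mathbb E[\mathrm{OT}_p^p(\mathrm{dgm}_i(A_n),\mathrm{dgm}_i(M))]$ tends*

- *to $0$ if $p>m$;*
- *to $\mathrm{Pers}_m(\mu_{\infty,i,m})\,\mathrm{Vol}(M)$ if $p=m$;*
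- *to $+\infty$ if $p<m$ and $i<m$.*

*Proof.* Write $a=\mathrm{dgm}_i(M)$, which is finite by Proposition 3.2. Let $\varepsilon=K(\log n/n)^{1/m}$ and $E=\{d_H(A_n,M)\le\varepsilon\}$. Covering $M$ by $O(\varepsilon^{-m})$ balls of radius $\varepsilon/2$ centered on $M$ shows that $\mathbb P(E^c)\le C\varepsilon^{-m}\exp(-cn\varepsilon^m)$. Choose $K$ so that this is $O(n^{-k-p-\alpha})$.

The diagram $a_n$ has at most $n^k$ points, all in $[0,D]^2$. So the total persistences and the distance $\mathrm{OT}_p^p$ below are always $O(n^k)$. The event $E^c$ contributes $O(n^{-p-\alpha})$ to their expectations, which is negligible in (7) and (8).

Suppose that $E$ holds, and that $n$ is so large that $2\varepsilon$ is less than $\tau$ and than the persistence of every point of $a$. By (1), there is a matching between $a_n$ and $a$ whose costs are at most $\varepsilon$. It must pair every point of $a$, and by (R2) the partners lie in $a_n^+$. Therefore

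$$\mathrm{Pers}_p(a_n^-)\le\mathrm{OT}_p^p(a_n,a)\le\mathrm{Pers}_p(a_n^-)+\varepsilon^p\,\#a_n^+.$$

The lower bound holds because, in any matching, pairing $u\in a_n^-$ with $v\in a$ costs at least $v_2-u_2>\tau/2>\mathrm{pers}(u)$.

In the same matching, the unpaired points of $a_n^+$ have persistence at most $\varepsilon$. Also, $\mathrm{pers}^\alpha$ is Lipschitz near each of the finitely many points of $a$. Hence

$$|\mathrm{Pers}_\alpha(a_n)-\mathrm{Pers}_\alpha(a_n^-)-\mathrm{Pers}_\alpha(a)|\le C\varepsilon+\varepsilon^\alpha\,\#a_n^+.$$

We have $\mathbb E[\#a_n^+]\le C$ by Proposition 4.1, and $\varepsilon^\beta=o(n^{1-\beta/m})$ for every $\beta>0$. So (7) and (8) follow from Proposition 4.3. The three limits follow from (7), since $\kappa_m=\mathrm{Pers}_m(\mu_{\infty,i,m})\mathrm{Vol}(M)$, and $\kappa_p>0$ for $i<m$ by Proposition 4.2. ∎

**Remark.** The law of large numbers $\mathbb E[\mathrm{OT}_p^p(\mu_n,\mu_f)]\to0$ of [1, Section 4.1] follows too, with $\mathrm{OT}_p$ extended to measures as in [11]. By [11], convergence for $\mathrm{OT}_p$ is equivalent to vague convergence together with convergence of $\mathrm{Pers}_p$. By Propositions 4.2 and 4.3, every subsequence has a further subsequence along which both hold almost surely. Finally, $\mathrm{OT}_p^p(\mu_n,\mu_f)\le\mathrm{Pers}_p(\mu_n)+\kappa_p$, which is uniformly integrable.

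## 5 Conclusion

The two scales in the PD of a sample are governed by one count. A small vacant simplex has one vertex free to move along $M$, so there are $O(n)$ of them on average. A large one has all its vertices pinned near $\Pi$, so there are $O(1)$. Genericity enters only through Lemma 3.1. As in [1], the samples are noiseless, and the argument is specific to the Čech filtration.

## Appendix A. Proof of Proposition 4.2

Extend $\phi$ by zero to $\mathbb R^2$, and choose $T$ such that $\phi(u)=0$ for $u_2\ge T$. For a finite family $x$ of points in a Euclidean space, let $F(x)=\sum_{u\in\mathrm{dgm}_i(x)}\phi(u)$. Put $s=n^{1/m}$ and $X=(X_1,\dots,X_n)$. For large $n$, we have $\mu_n(\phi)=F(sX)/n$.

Let $N_j$ count the other sample points within $2T/s$ of $X_j$. Given $X_j$, it is binomial with bounded mean. Lemma 2.1 gives $|F(sX)|\le C\sum_jN_j^{i+1}$, so $F(sX)/n$ is bounded in $L^2$. It therefore suffices to prove convergence in probability. We do so by coupling $X$ with a sample of a union of flat cubes.

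**Step 1: stability.** For two $n$-tuples $x,y$ and $J\subset\{1,\dots,n\}$, let $x_J,y_J$ be the corresponding subfamilies. We claim that

$$|F(x)-F(y)|\le C\sum_{\#J\in\{i+1,\,i+2\}}|\min(r_{x_J},T)-\min(r_{y_J},T)|.\tag{9}$$

The argument is that of Skraba and Turner [17]. Truncating the filtration values at $T$ does not change $F$. Interpolate linearly between the two truncated filtrations of the full simplex on $\{1,\dots,n\}$. The interpolation splits into finitely many intervals, on each of which the simplices enter in a fixed order. On such an interval, the points of the PD are given by the filtration values of a fixed family of disjoint pairs of simplices, of dimensions $i$ and $i+1$. Since $\phi$ is Lipschitz and vanishes on the diagonal, summing over pairs and intervals gives (9).

**Step 2: a flat model.** Fix a small $\delta>0$. The constants below do not depend on it. Up to a null set, $M$ is a disjoint union of finitely many open pieces on which the projection to some tangent space is $(1+\delta)$-bi-Lipschitz. Translate the images apart in $\mathbb R^m$. This gives a bounded open set $V$ and an injection $\psi:V\to M$, onto up to a null set, that is $(1+\delta)$-bi-Lipschitz on each component of $V$. It changes volumes by a factor $1+O(\delta)$.

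Approximate $f\circ\psi$ by a step function and normalize. We obtain a probability density $g$ with $\|g-f\circ\psi\|_{L^1(V)}\le C\delta$ that takes constant values $g_l\in[f_{\min}/2,2f_{\max}]$ on finitely many disjoint closed cubes $Q_l\subset V$, and vanishes elsewhere. The image of this law under $\psi$ is within $C\delta$ of $P$ in total variation. So there are i.i.d. pairs $(X_j,Y_j)$ such that $Y_j$ has density $g$ and $\mathbb P(X_j\ne\psi(Y_j))\le C\delta$.

**Step 3: comparison.** Consider the term of (9) for $x=sX$, $y=sY$ and a set $J$ with $q$ elements. It is at most $T$, and it vanishes outside the event $E_J=\{\min(r_{X_J},r_{Y_J})<T/s\}$. Both densities are bounded, so

$$\mathbb P(E_J\mid X_j,Y_j)\le Cn^{1-q}\qquad\text{for each }j\in J.$$

The outcomes in which $X_j\ne\psi(Y_j)$ for some $j\in J$ therefore contribute at most $C\delta n^{1-q}$ to the expectation of this term.

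Suppose instead that $E_J$ holds and $X_J=\psi(Y_J)$. For large $n$, the family $Y_J$ lies in a single cube, because the cubes, and also their images, are disjoint compact sets. Now $r_\sigma^2$ is the maximum of the variance $\frac12\sum_{x,x'\in\sigma}\lambda_x\lambda_{x'}\|x-x'\|^2$ over probability weights $\lambda$ on $\sigma$: this variance never exceeds $r_\sigma^2$, and the weights in (3) attain that value. Hence $r_{X_J}$ and $r_{Y_J}$ agree up to a factor $1+\delta$, and the term is at most $\delta T$.

Each term thus has expectation at most $C\delta n^{1-q}$. Summing over $J$, we get, for large $n$,

$$\mathbb E|F(sX)-F(sY)|\le C\delta n.\tag{10}$$

**Step 4: the limit.** For large $n$, the cubes $sQ_l$ are more than $2T$ apart, so $F(sY)=\sum_lF(s(Y\cap Q_l))$. The set $Y\cap Q_l$ consists of the first $n_l$ terms of an i.i.d. uniform sequence in $Q_l$, and $n_l/n\to g_l\mathrm{Vol}(Q_l)$ almost surely. So $s(Y\cap Q_l)$ is a translate of $\theta_nn_l^{1/m}U_{n_l}$, with $\theta_n\to g_l^{-1/m}$.

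The functions $\phi(\theta_n\,\cdot)$ converge uniformly, and their supports eventually lie in a fixed compact subset of $\Omega$. By (2), almost surely,

$$\frac{F(sY)}n\to\int_VH(g(y))\,dy,\qquad\text{where }H(t)=t\int_\Omega\phi(t^{-1/m}u)\,d\mu_{\infty,i,m}(u),\quad H(0)=0.$$

The function $H$ is Lipschitz on $\{0\}\cup[f_{\min}/2,2f_{\max}]$. So this limit is within $C\delta$ of $\int_MH(f(x))\,dx=\mu_f(\phi)$. As $\delta$ is arbitrary, (10) shows that $F(sX)/n\to\mu_f(\phi)$ in probability.

**Step 5: the limit is nonzero for $i<m$.** The vertex set of a regular $(i+1)$-simplex in $\mathbb R^m$ with unit edges has a point $v$ in its PD of degree $i$, with $v_2<1$. Choose $\phi\ge0$ equal to $1$ near $v$ and vanishing for $u_2\ge1$.

Pack $[0,s]^m$ with at least $cn$ boxes of side $10$. For large $n$, each box meets $sU_n$ exactly in a small perturbation of a centered copy of this vertex set with probability at least $c$. Such a cluster is isolated up to scale $1$, so by (1) it contributes at least $1$ to $F(sU_n)$. Hence $\mathbb EF(sU_n)\ge cn$. The $L^2$ bound above also holds on the cube, so (2) gives $\mu_{\infty,i,m}(\phi)>0$. ∎
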